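\documentclass[a4paper, fleqn, 11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Mech}{Mechanism}

\newcommand{\dist}{\mathit{dist}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\COST}{\mathit{COST}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\BEST}{\mathit{BEST}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\title{A Short Proof of the Tight Approximation Ratio of a Strategyproof Mechanism for Two Heterogeneous Facilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the mechanism of Li, Lu, Yao and Zhang for locating two facilities among agents with optional preferences. They proved that it is strategyproof and has approximation ratio at most $2.75$ on a line, and the journal version of their work obtains the tight ratio $1+\sqrt2$. We give a short, self-contained proof of strategyproofness and of the tight ratio. The main step consists of three applications of the triangle inequality and one of the AM--GM inequality. It is valid in every metric space, where it improves the ratio from $3$ to $1+\sqrt2$.
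\end{abstract}

\section{Introduction}

In a facility location game, a planner chooses sites for public facilities using information reported by their users. The planner wants the total cost of the users to be small, and wants no user to profit from a false report. In the optional preference model of Yuan et al.~\cite{yuan}, there are two different facilities and the agents' locations are public. Each agent privately accepts one facility or both, and travels to the nearest one that he accepts.

Yuan et al.\ gave a strategyproof mechanism with ratio $n/2+1$ for $n$ agents on a line. Li, Lu, Yao and Zhang~\cite{li19} reached a constant ratio with a two-stage mechanism. It first computes the two sites that would be best if everybody accepted both facilities, and then uses the reports to place each facility at one of these sites. Their main theorem says that this mechanism is strategyproof and has ratio at most $2.75$. They also showed that its ratio is at least $1+\sqrt2$, and conjectured that this is the exact value. The journal version, by Li, Lu, Sha, Yao and Zhang~\cite{li26}, confirms the conjecture on the line.

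The analysis in~\cite{li19} is much more involved than the mechanism. It obtains the ratio $3$ by pairing agents around a median. To reach $2.75$, it distinguishes three positions of that median, cuts the line into four or five intervals for each of them, tunes two parameters, and combines the two facilities through four more cases.

\subsection{Our Contribution}

We give a short proof of the main theorem of~\cite{li19}, for the same mechanism and with the tight constant $1+\sqrt2<2.75$.

Consider the agents served by one facility in an optimal solution. We bound their cost at each of the two sites by the triangle inequality. Instead of deciding which site is better, we \emph{multiply} the two bounds. The result is a quadratic inequality whose root is the required constant (Lemma~\ref{lem:main}). The conclusion of the lemma is linear in the costs, so the two facilities are combined by addition. Strategyproofness follows from one exchange inequality, which covers all preferences and all misreports at once.

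Lemma~\ref{lem:main} does not use the order of points on the line. The same proof therefore gives the ratio $\frac{1+\sqrt2}{2}(1+\alpha)$ in any metric space, when the first stage is solved within a factor $\alpha$. To our knowledge, the best previous bound in this setting is $1+2\alpha$~\cite{li20,li26}.

\subsection{Related works}

Strategyproof location on a line goes back to Moulin~\cite{moulin}, and its study through approximation ratios to Procaccia and Tennenholtz~\cite{pt}. For two identical facilities and private locations, Lu et al.~\cite{lu} showed that deterministic mechanisms have ratio $\Omega(n)$. Serafino and Ventre~\cite{sv} introduced heterogeneous facilities with private preferences, in a discrete model where an agent pays the sum of his distances to the facilities he wants. See~\cite{kv} for recent progress on that model.

The closest works are the three versions~\cite{li19,li20,li26} of the paper of Li et al. From~\cite{li19} we take the mechanism, the division of the agents according to an optimal solution, the comparison $\BEST\le\OPT$ and the lower bound instance. Everything we use is proved below. Our strategyproofness argument is the familiar reason why approval voting is strategyproof under dichotomous preferences~\cite{bf}, applied to voters with public weights.

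The ratio $1+\sqrt2$ on the line is due to~\cite{li26}. We had access only to the abstracts of~\cite{li20,li26}, so our step-by-step comparison of proofs is with~\cite{li19}. The abstract of~\cite{li26} states $1+\sqrt2$ for the line only, and its bound for general metrics is $3$ when $\alpha=1$. Here a single argument gives $1+\sqrt2$ in both settings.

\section{Preliminaries}

Agents $1,\dots,n$ have public locations $\bx=(x_1,\dots,x_n)$ on the real line, and $\dist(s,t)=|s-t|$. Agent $i$ has a private nonempty set $p_i\subseteq\{F_1,F_2\}$ of acceptable facilities, and $\bp=(p_1,\dots,p_n)$ is the preference profile. A \emph{placement} $y=(y_1,y_2)$ builds $F_k$ at $y_k$. The cost of agent $i$ and the social cost are
\[
\cost_{\bp,i}(y)=\min_{k:\,F_k\in p_i}\dist(x_i,y_k),
\qquad
\COST_{\bp}(y)=\sum_{i=1}^n \cost_{\bp,i}(y).
\]
For a set $S$ of agents and a point $t$, we write $d(S,t)=\sum_{i\in S}\dist(x_i,t)$. A \emph{mechanism} $M$ maps $(\bx,\bp)$ to a placement.

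\begin{Def}[strategyproof]
$M$ is strategyproof if $\cost_{\bp,i}(M(\bx,\bp))\le \cost_{\bp,i}(M(\bx,\bp'))$ for all $\bx$, all $i$, and all profiles $\bp,\bp'$ that differ only in the preference of agent $i$.
\end{Def}

\begin{Def}[approximation ratio]
$M$ has approximation ratio at most $\rho$ if $\COST_{\bp}(M(\bx,\bp))\le\rho\cdot \COST_{\bp}(y)$ for all $\bx$, all $\bp$ and all placements $y$.
\end{Def}

\section{The Strategyproof Mechanism}

This section recalls the mechanism of~\cite{li19} and shows that no agent gains by lying.

\subsection{The mechanism}

Let $\bq$ be the profile in which every agent accepts both facilities.

\begin{Mech}[Li, Lu, Yao and Zhang]
Let $(s_\ell,s_r)$ be the lexicographically first minimizer of $\COST_{\bq}$ over $\{x_1,\dots,x_n\}^2$. Output the first minimizer of $\COST_{\bp}$ in the list $(s_\ell,s_\ell)$, $(s_\ell,s_r)$, $(s_r,s_\ell)$, $(s_r,s_r)$.
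\end{Mech}

From now on, $M$ denotes Mechanism 1.

\subsection{Strategyproofness}

\begin{Thm}\label{thm:sp}
Mechanism 1 is strategyproof.
\end{Thm}

\begin{proof}
The list does not depend on the reports. Suppose that agent $i$ gains by changing the profile from $\bp$ to $\bp'$, which changes the output from $y$ to $y'\ne y$. For every preference and every placement in the list, his cost is one of the two numbers $\dist(x_i,s_\ell)$ and $\dist(x_i,s_r)$. His gain is thus the whole gap between these numbers, and so
\[
\cost_{\bp',i}(y)-\cost_{\bp',i}(y')\le \cost_{\bp,i}(y)-\cost_{\bp,i}(y').
\]
Every other agent has the same cost function under $\bp$ and $\bp'$. Summing over the agents gives the middle inequality in
\[
0\le \COST_{\bp'}(y)-\COST_{\bp'}(y')\le \COST_{\bp}(y)-\COST_{\bp}(y')\le 0,
\]
and the outer ones hold by the choice of $y'$ and $y$. Hence both $y$ and $y'$ are minimizers under both profiles. The one that comes later in the list is then output under neither profile, a contradiction.
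\end{proof}

\section{Analysis of the approximation ratio of Mechanism 1}

Section~\ref{sec:prep} proves an inequality for a single facility. Section~\ref{sec:upper} applies it to each of the two facilities, and Section~\ref{sec:lower} checks that the resulting ratio is tight.

\subsection{Preparation}\label{sec:prep}

\begin{Lem}\label{lem:main}
For a set $S$ of agents and any three points $a$, $b$, $o$, let
\[
C=\min\{d(S,a),\,d(S,b)\},\qquad
W=d(S,o)+\sum_{i\in S}\min\{\dist(x_i,a),\,\dist(x_i,b)\}.
\]
Then $C\le\frac{1+\sqrt2}{2}\,W$.
\end{Lem}

\begin{proof}
Let $L$ consist of the agents of $S$ who are at least as close to $a$ as to $b$, and let $R=S\setminus L$. Then $W=U+V$, where
\[
U=d(L,a)+d(R,o),\qquad V=d(L,o)+d(R,b).
\]
The triangle inequality gives
\begin{align}
&C-U\le d(R,a)-d(R,o)\le |R|\,\dist(o,a),\label{eq:a}\\
&C-V\le d(L,b)-d(L,o)\le |L|\,\dist(o,b),\label{eq:b}\\
&|L|\,\dist(o,a)+|R|\,\dist(o,b)\le d(L,o)+d(L,a)+d(R,o)+d(R,b)=W.\label{eq:w}
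\end{align}
We may assume $C>W$, so that $C-U$ and $C-V$ are positive. Multiplying \eqref{eq:a} by \eqref{eq:b}, and then applying the AM--GM inequality to \eqref{eq:w}, we get
\[
C^2-CW+UV=(C-U)(C-V)\le |L|\,\dist(o,a)\cdot|R|\,\dist(o,b)\le W^2/4.
\]
Since $UV\ge0$, it follows that $(C-W/2)^2\le W^2/2$, and so $C\le\frac{1+\sqrt2}{2}\,W$.
\end{proof}

\subsection{The approximation ratio of $1+\sqrt2$}\label{sec:upper}

\begin{Thm}\label{thm:ratio}
Mechanism 1 has approximation ratio at most $1+\sqrt2$, and in particular at most $2.75$.
\end{Thm}

\begin{proof}
Fix any placement $(o_1,o_2)$, for instance an optimal one. Write $\OPT=\COST_{\bp}(o_1,o_2)$ and $\BEST=\COST_{\bq}(s_\ell,s_r)$. Assign each agent to a nearest acceptable facility in $(o_1,o_2)$, and let $S_k$ be the set of agents assigned to $F_k$. Then $\OPT=d(S_1,o_1)+d(S_2,o_2)$.

Every agent in $S_k$ accepts $F_k$, and one of the four placements in the list puts each $F_k$ at the site that is better for $S_k$. Lemma~\ref{lem:main}, applied with $(S,a,b,o)=(S_k,s_\ell,s_r,o_k)$ for $k=1,2$, therefore gives
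\begin{equation}\label{eq:sum}
\COST_{\bp}(M(\bx,\bp))\le\sum_{k=1}^2\min\{d(S_k,s_\ell),\,d(S_k,s_r)\}\le\frac{1+\sqrt2}{2}\,(\OPT+\BEST).
\end{equation}

It remains to show $\BEST\le\OPT$. The function $t\mapsto d(S_k,t)$ is nonnegative and piecewise linear, with breakpoints only at agents' locations. So it attains its minimum at some $m_k\in\{x_1,\dots,x_n\}$. By the choice of $(s_\ell,s_r)$,
\[
\BEST\le \COST_{\bq}(m_1,m_2)\le d(S_1,m_1)+d(S_2,m_2)\le\OPT.
\]
Substituting this in \eqref{eq:sum} proves the theorem.
\end{proof}

Theorems~\ref{thm:sp} and~\ref{thm:ratio} together contain the main theorem of~\cite{li19}.

\subsection{A matching lower bound for Mechanism 1}\label{sec:lower}

For completeness, we check the instance of~\cite{li19}. Let $N$ be a positive integer and $K=\lfloor(1+\sqrt2)N\rfloor$, so that $(\sqrt2-1)K<N$. Put $N$ agents at $0$ and $K$ agents at $1$, all accepting only $F_1$. Put $3N$ agents at $\sqrt2$, all accepting only $F_2$.

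Under $\bq$, the pair $(0,\sqrt2)$ costs $(\sqrt2-1)K<N$, while a pair of agents' locations that omits $0$ or $\sqrt2$ costs at least $N$. Hence $(s_\ell,s_r)=(0,\sqrt2)$, and the output has social cost $\min\{K,\sqrt2N+(\sqrt2-1)K\}=K$. The placement $(1,\sqrt2)$ has social cost $N$, and $K/N\to1+\sqrt2$ as $N\to\infty$.

\section{Generalization}

Now let the agents and facilities lie in an arbitrary metric space. In the first stage of Mechanism 1, allow any rule that depends only on $\bx$ and returns sites satisfying $\COST_{\bq}(s_\ell,s_r)\le\alpha\cdot\COST_{\bq}(y)$ for every placement $y$, where $\alpha\ge1$. The second stage is unchanged.

\begin{Thm}\label{thm:metric}
In every metric space, this mechanism is strategyproof and has approximation ratio at most $\frac{1+\sqrt2}{2}(1+\alpha)$.
\end{Thm}

\begin{proof}
The proof of Theorem~\ref{thm:sp} needs only that the two sites do not depend on the reports. Lemma~\ref{lem:main} and \eqref{eq:sum} hold for any two sites in any metric space. Finally,
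$\BEST\le\alpha\cdot\COST_{\bq}(o_1,o_2)\le\alpha\cdot\OPT$,
because accepting more facilities cannot raise an agent's cost.
\end{proof}

This bound is smaller than $1+2\alpha$ for every $\alpha\ge1$. For $\alpha=1$ it equals $1+\sqrt2$, which is tight by Section~\ref{sec:lower}.

\section{Conclusion}

The ratio $1+\sqrt2$ of the mechanism of Li, Lu, Yao and Zhang follows from one elementary metric inequality. When the first stage is solved exactly, no metric space is worse for this mechanism than the line. The lower bound of Section~\ref{sec:lower} concerns this mechanism only, and our argument does not decide whether another deterministic strategyproof mechanism has a smaller ratio.

\begin{thebibliography}{99}

\bibitem{bf}
S.~J. Brams and P.~C. Fishburn.
Approval voting.
\emph{American Political Science Review} 72(3), 831--847, 1978.

\bibitem{kv}
P.~Kanellopoulos and A.~A. Voudouris.
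Discrete truthful heterogeneous two-facility location: The line and beyond.
arXiv:2607.21046, 2026.

\bibitem{li26}
M.~Li, P.~Lu, X.~Sha, Y.~Yao and J.~Zhang.
Strategyproof mechanism for two heterogeneous facilities with constant approximation ratio.
\emph{Games and Economic Behavior}, pp.~125--137, 2026.

\bibitem{li19}
M.~Li, P.~Lu, Y.~Yao and J.~Zhang.
Strategyproof mechanism for two heterogeneous facilities with constant approximation ratio.
arXiv:1907.08918, 2019.

\bibitem{li20}
M.~Li, P.~Lu, Y.~Yao and J.~Zhang.
Strategyproof mechanism for two heterogeneous facilities with constant approximation ratio.
In \emph{Proceedings of IJCAI}, pp.~238--245, 2020.

\bibitem{lu}
P.~Lu, X.~Sun, Y.~Wang and Z.~A. Zhu.
Asymptotically optimal strategy-proof mechanisms for two-facility games.
In \emph{Proceedings of ACM EC}, pp.~315--324, 2010.

\bibitem{moulin}
H.~Moulin.
On strategy-proofness and single peakedness.
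\emph{Public Choice} 35(4), 437--455, 1980.

\bibitem{pt}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
In \emph{Proceedings of ACM EC}, 2009.

\bibitem{sv}
P.~Serafino and C.~Ventre.
Heterogeneous facility location without money.
\emph{Theoretical Computer Science} 636, 27--46, 2016.

\bibitem{yuan}
H.~Yuan, K.~Wang, K.~C.~K. Fong, Y.~Zhang and M.~Li.
Facility location games with optional preference.
In \emph{Proceedings of ECAI}, 2016.

\end{thebibliography}

\end{document}
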